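\documentclass{amsart}

\usepackage{amsthm} \usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{Claim1}{Claim 1}
\newtheorem*{Claim2}{Claim 2}
\newtheorem*{Minimal}{Minimal resolutions}

\newcommand{\ann}{\operatorname{ann}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\hh}{\operatorname{H}}
\newcommand{\height}{\operatorname{ht}}
\newcommand{\injdim}{\operatorname{inj\,dim}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\bbQ}{\mathbb Q} \newcommand{\bbZ}{\mathbb Z}
\newcommand{\fa}{\mathfrak{a}} \newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

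\title[The residue field test for injectivity]{A short proof of the\\
  residue field test for injectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  A short proof is given of a theorem of Christensen and Iyengar: A
  complex $M$ over a commutative noetherian ring $R$ has injective
  dimension at most $d$ when $\mathrm{Ext}^i_R((R/\mathfrak
  p)_{\mathfrak p},M)$ vanishes for all primes $\mathfrak p$ and all
  $i>d$. The proof consists in examining an element with maximal
  annihilator in a minimal resolution of $M$. It also yields a test for
  modules that involves only finitely many Ext groups for each prime.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a commutative noetherian ring, and write $k(\fp)$ for the
field of fractions of $R/\fp$ when $\fp$ is a prime ideal. Two classical
tests for injectivity of an $R$-module $M$ are indexed by the primes:
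one asks that the modules $\Ext^1_R(R/\fp,M)$ vanish, and the other asks
the same of $\Ext^1_{R_\fp}(k(\fp),M_\fp)$. Christensen and Iyengar
\cite[Theorem~1.1]{CI} found a third test, which uses the fields
$k(\fp)$ but computes Ext over $R$, and which applies to complexes with
no boundedness conditions. The purpose of this note is to give a short
proof of their theorem.

\begin{theorem}
  \label{thm:main}
  Let $M$ be a complex of modules over a commutative noetherian ring
  $R$, and let $d$ be an integer. The inequality $\injdim_R M\le d$
  holds provided that
  \begin{equation*}
    \Ext^i_R(k(\fp),M)=0 \quad\text{for all primes $\fp$ and all
      integers $i>d$}\:.
  \end{equation*}
\end{theorem}

The proof in \cite{CI} uses Baer's criterion for complexes to select a
prime $\fp$, and then studies the truncations of
$\mathbf{R}\!\Hom_R(R/\fp,M)$ in the derived category of $R/\fp$; it has
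five steps. The last four can be traded for a version for complexes of
Eklof's lemma on transfinite extensions \cite{Ek}, applied to the
cokernel of $R/\fp\to k(\fp)$, but Baer's criterion and a d\'evissage
are then still needed. The proof below needs no test for injectivity, no
exact sequence of Ext, and no change of rings. It shows that if a
minimal resolution $I$ of $M$ is non-zero above degree $d$, then for a
suitable prime $\fp$ the complex $\Hom_R(k(\fp),I)$ is non-zero above
degree $d$ and has zero differential from degree $d$ on.

The ingredients have precedents. The idea of working at a maximal
offending prime is in \cite{CI}, and Neeman \cite[\S2]{Ne} argues with
the primes that occur in a complex of injective modules. When $\fp$ is a
maximal ideal, vanishing of the differential on $\Hom_R(k(\fp),I)$ goes
back to Bass \cite[\S2]{Ba}; its use by Christensen, Iyengar, and Marley
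\cite[Lemma~3.1]{CIM}, for torsion complexes over local rings, is the
closest forerunner of the present proof. Minimality is exploited in a
similar way by Yekutieli and Zhang \cite{YZ}, who note that
$\Hom_R(R/\fp,I)$ has zero differential modulo torsion, and by Huang and
Zhao \cite[Lemma~2.3]{HZ}. What appears to be new is the choice of $\fp$
that makes Bass' argument work without localizing $I$. This matters, as
localization need not preserve semi-injectivity; see Chen and Iyengar
\cite{ChI}.

Section~\ref{se:proof} contains the proof. In
Section~\ref{se:applications} the same argument is used to limit the
range of degrees in which Ext has to be tested.

\section{Proof of Theorem~\ref{thm:main}}
\label{se:proof}

The definitions are those of Avramov and Foxby \cite{AF}. A
\emph{semi-injective resolution} of $M$ is a quasi-isomorphism $M\to I$,
where $I$ is a complex of injective modules such that $\Hom_R(-,I)$
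preserves acyclicity. For any such resolution and any module $N$ one has
$\Ext^i_R(N,M)=\hh^i(\Hom_R(N,I))$. The inequality $\injdim_RM\le d$
means that $I$ can be chosen with $I^i=0$ for $i>d$. All differentials
are denoted $\partial$. We use one standard fact, valid over every ring.

\begin{Minimal}
  Every complex has a semi-injective resolution $I$ that is
  \emph{minimal}: each non-zero submodule of each $I^i$ contains a
  non-zero cycle. See \cite[Proposition~B.2]{Kr}, or
  Remark~\ref{rmk:minimal} below.
\end{Minimal}

Let $I$ be a minimal semi-injective resolution of $M$. It suffices to
show that $I^i=0$ holds for all $i>d$, so suppose that this fails. As
$R$ is noetherian, the non-empty set
\begin{equation*}
  \mathcal{A}:=\{\ann_R y \mid 0\ne y\in I^i \text{ for some } i>d\}
\end{equation*}
has a maximal element, say $\fp=\ann_R x$ with $0\ne x\in I^n$ and
$n>d$. By maximality, every element $y\in I^i$ with $i>d$ has the
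following property:
\begin{equation}
  \label{eq:max}
  \text{if $\fp y=0$ and $sy=0$ for some $s\in R\setminus\fp$, then
    $y=0$}\:.
\end{equation}

\begin{Claim1}
  The ideal $\fp$ is prime, and $\Hom_R(k(\fp),I^n)$ is non-zero.
\end{Claim1}

\begin{proof}
  The ideal $\fp$ is proper as $x\ne0$. If $rs\in\fp$ and $s\notin\fp$,
  then \eqref{eq:max} applied to $y=rx$ gives $rx=0$, that is,
  $r\in\fp$. Since $I^n$ is injective, the non-zero map $R/\fp\to I^n$
  with $1\mapsto x$ extends to $k(\fp)$.
\end{proof}

\begin{Claim2}
  For $i\ge d$, every homomorphism $g\colon k(\fp)\to I^i$ satisfies
  $\partial g=0$.
\end{Claim2}

\begin{proof}
  One may assume $g\ne0$. By minimality the image of $g$ contains a
  non-zero cycle, so there is an element $a\ne0$ in $k(\fp)$ with
  $\partial g(a)=0$. Given $b\in k(\fp)$, write $b/a$ as a fraction to
  get $sb=ra$ with $r\in R$ and $s\in R\setminus\fp$. The element
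  $y=\partial g(b)$ of $I^{i+1}$ satisfies $\fp y=0$ and
  $sy=r\,\partial g(a)=0$, so it is zero by \eqref{eq:max}.
\end{proof}

As $n-1\ge d$, Claim~2 shows that the differentials of
$\Hom_R(k(\fp),I)$ into and out of degree $n$ are zero. Together with
Claim~1 this yields
\begin{equation*}
  \Ext^n_R(k(\fp),M)=\Hom_R(k(\fp),I^n)\ne0\:,
\end{equation*}
contrary to the hypothesis. The theorem is proved. \qed

\medskip

In Claim~2 it does not suffice that $\fp$ be a prime in $\mathcal A$.

\begin{example}
  Take $R=M=\bbZ$ and $d=-1$. The minimal resolution is
  $\bbQ\to\bbQ/\bbZ$, in degrees $0$ and $1$. The prime $(0)$ belongs to
  $\mathcal A$, but the identity map $g\colon\bbQ\to I^0$ has
  $\partial g\ne0$.
\end{example}

For completeness, here is the standard passage from an arbitrary
semi-injective resolution to a minimal one. It uses no hypothesis on the
ring.

\begin{remark}
  \label{rmk:minimal}
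  Let $M\to J$ be a semi-injective resolution. By Zorn's lemma, choose
  in each $J^i$ a submodule $E^i$ that is maximal among those containing
  no non-zero cycle. An injective envelope of $E^i$ inside $J^i$ also
  contains no non-zero cycle, so $E^i$ is injective. The modules
  $C^i:=E^i\oplus\partial E^{i-1}$ form an acyclic subcomplex $C$ of
  $J$. Extend the maps $C^i\to E^{i-1}$ given by
  $e+\partial e'\mapsto e'$ to maps $h\colon J^i\to E^{i-1}$. The chain
  map $\partial h+h\partial\colon J\to C$ is the identity on $C$, so its
  kernel $I$ satisfies $J=C\oplus I$. Thus the composite $M\to J\to I$
  is a semi-injective resolution. If a submodule $K\subseteq I^i$
  contains no non-zero cycle, then neither does $E^i\oplus K$, and
  maximality of $E^i$ forces $K=0$.
\end{remark}

\section{Applications}
\label{se:applications}

The proof above looks at only a few terms of the resolution at a time.
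This makes it possible to say where a non-zero Ext group is to be found.

\begin{proposition}
  \label{prp:locate}
  Let $R$ be a commutative noetherian ring and $I$ a minimal
  semi-injective resolution of an $R$-complex $M$. For every associated
  prime $\fp$ of $I^n$ there exist a prime $\fq\supseteq\fp$ and an
  integer $j$ with
  \begin{equation*}
    0\le j\le\height(\fq/\fp) \quad\text{and}\quad
    \Ext^{n+j}_R(k(\fq),M)\ne0\:.
  \end{equation*}
\end{proposition}

\begin{proof}
  As $R$ is noetherian, there is a chain
  $\fp=\fp_0\subsetneq\dots\subsetneq\fp_j$, with $\fp_t$ associated to
  $I^{n+t}$ for each $t$, that cannot be prolonged. Set $\fq:=\fp_j$ and
  $m:=n+j$; evidently $j\le\height(\fq/\fp)$. Extend an embedding
  $R/\fq\to I^m$ to a map $f\colon k(\fq)\to I^m$. It is one-to-one, as
  $R/\fq$ is essential in $k(\fq)$.

  If an element $y\ne0$ of $I^{m+1}$ were annihilated by an ideal
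  strictly containing $\fq$, then an associated prime of $Ry$ would
  prolong the chain. Hence \eqref{eq:max} holds in $I^{m+1}$ with $\fq$
  in place of $\fp$, and the proof of Claim~2 gives $\partial f=0$. On
  the other hand, for every non-zero map $g\colon k(\fq)\to I^{m-1}$
  minimality provides an element $a\ne0$ with $\partial g(a)=0$, so
  $\partial g\ne f$. Thus $f$ represents a non-zero class in
  $\Ext^m_R(k(\fq),M)$.
\end{proof}

Over rings of finite Krull dimension, the rigidity theorems in
\cite{CIM,CFT} give tests in a single, sufficiently high, degree. The
next test uses a range of degrees but requires no bound on the dimension.

\begin{corollary}
  Let $M$ be a module over a commutative noetherian ring $R$ and let
  $d\ge0$ be an integer. One has $\injdim_RM\le d$ provided that
  \begin{equation*}
    \Ext^i_R(k(\fp),M)=0 \quad\text{for all primes $\fp$ and
      $d<i\le d+1+\height\fp$}\:.
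  \end{equation*}
\end{corollary}

\begin{proof}
  Let $I$ be the usual minimal injective resolution of $M$. By
  Proposition~\ref{prp:locate} the module $I^{d+1}$ has no associated
  primes, so it is zero.
\end{proof}

The noetherian hypothesis in Theorem~\ref{thm:main} can be relaxed.

\begin{remark}
  Let $R$ be a commutative ring that satisfies the ascending chain
  condition on prime ideals, and over which every non-zero module has an
  associated prime, meaning a prime that is the annihilator of an
  element. In Section~\ref{se:proof} take $\fp$ to be maximal among the
  primes in $\mathcal A$. Then \eqref{eq:max} still holds: were $y$
  non-zero, an associated prime of $Ry$ would lie in $\mathcal A$ and
  contain $\fp+(s)$. The rest of the proof is unchanged, so the
  conclusion of Theorem~\ref{thm:main} holds over $R$.
\end{remark}

\end{document}
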